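# A short proof of the stability of self-similar expansion for a viscous gas without heat conduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Yuan proved that rapidly expanding self-similar solutions of the spherically symmetric Navier–Stokes free boundary problem, without bulk viscosity or heat conduction, are stable for $\gamma>7/6$. They obtained uniformly bounded entropy for $11/9<\gamma<5/3$. We prove their theorem with one linear energy estimate and one contraction on the whole time axis. The proof constructs the solution, and it gives all the conclusions for every $\gamma>1$ and every initial expansion rate.

## 1. Introduction

### The problem

Let $\mu>0$ be the shear viscosity, $\nu=4\mu/3$, and $B=u_r-u/r$. In $0<r<R(t)$ the equations are
$$
\begin{gathered}
\rho_t+r^{-2}(r^2\rho u)_r=0,\qquad \rho(u_t+uu_r)+p_r=\nu(u_r+2u/r)_r,\\
p_t+up_r+\gamma p\,(u_r+2u/r)=(\gamma-1)\nu B^2 .
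\end{gathered}
$$
The boundary conditions are $u=0$ at $r=0$, and $p=\nu B$, $R'=u$ at $r=R(t)$. The entropy is $s=c_v\log(p/\rho^\gamma)$.

Fix $\gamma>1$, $\delta>0$, $\alpha_0>0$, $\alpha_1\in\mathbb R$, and a bounded measurable function $\bar\rho>0$ on $(0,1)$. Define $\alpha(t)$ and $\bar p(x)$ by
$$
\alpha''=\delta\alpha^{2-3\gamma},\quad (\alpha,\alpha')(0)=(\alpha_0,\alpha_1),\qquad \bar p(x)=\delta\int_x^1y\bar\rho\,dy .
$$
The self-similar solution has particle paths $r=\alpha x$, density $\alpha^{-3}\bar\rho$ and pressure $\alpha^{-3\gamma}\bar p$.

From now on we use the Lagrangian coordinates $(x,t)$, with $D=x\partial_x$ and $d\tau=dt/\alpha$. As in [1], a perturbed flow is written
$$
r=\alpha x(1+\eta),\quad p=\alpha^{-3\gamma}\bar p(1+q),\quad \rho=\alpha^{-3}\bar\rho/j,\quad j=(1+\eta)^2(1+\eta+D\eta).
$$
Put
$$
\pi=\bar pq,\qquad \zeta=\pi j^\gamma,\qquad S=(\bar p+\pi)j^\gamma-\bar p,\qquad v=\frac{\eta_t}{1+\eta},
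$$
$$
A=\alpha^{3\gamma}\frac{xr_{tt}}{r^2}-\delta=\alpha^{3\gamma-3}\frac{\eta_{\tau\tau}+\alpha'\eta_\tau}{(1+\eta)^2}-\frac{\delta\eta}{1+\eta}.
$$
Then $B=j_t/j-3v$, and the problem studied in [1] is
$$x\bar\rho A+\pi_x=\nu\alpha^{3\gamma}(B+3v)_x,\tag{1}$$
$$S_t=(\gamma-1)\nu\alpha^{3\gamma}j^\gamma B^2,\tag{2}$$
$$B=\pi=0\quad\text{at }x=1.\tag{3}$$

### Known results

Liu and Yuan [1, Theorems 1 and 2] assume that $\bar\rho\simeq(1-x)^\varrho$ with $\varrho\ge0$, and that $\alpha_1$ is large. For small data they prove:

1. global existence of a strong solution, with energy and decay estimates, for $\gamma>7/6$;
2. a uniform bound for $q$ near the boundary, and $\|q\|_\infty=O(\alpha^{3\gamma-3})$, for $7/6<\gamma<7/3$;
3. a uniform bound for $q$ on the whole domain for $11/9<\gamma<5/3$.

Their proof uses four coupled weighted energy estimates with thirty error terms, followed by a pointwise bootstrap. For local existence they refer to the finite difference method of [2]. I know of no other proof of this theorem, and of no improvement of it.

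Stabilization by expansion was developed for the Euler equations in [3, 4] and for viscous stars in [5]. The recent papers [6, 7] treat density-dependent viscosities in models without an entropy equation.

### The result

Write $\|\cdot\|_k$ for the $L^k(0,1)$ norm. **Throughout, $k\in\{2,\infty\}$.** Let $H$ and $V$ be the Hilbert spaces with norms
$$
|g|_H=\|x\bar\rho^{1/2}g\|_2,\qquad \|g\|_V^2=\|g\|_2^2+\|Dg\|_2^2 .
$$
Let $\eta_0,\eta_1,q_0,\zeta_0$ be the initial values of $\eta,\eta_\tau,q,\zeta$. We call the data *admissible* if

- $\eta_0,D\eta_0,\eta_1,D\eta_1,\zeta_0\in H^1(0,1)$;
- (3) holds at $t=0$;
- the initial value $\eta_2$ of $\eta_{\tau\tau}$, determined by (1), belongs to $H$.

This class contains the data of [1]. Set
$$
\varepsilon=\|(\eta_0,D\eta_0,\eta_1,D\eta_1,q_0)\|_\infty+|\eta_2|_H,\qquad
e_k=\|(\eta_0,D\eta_0,\zeta_0)\|_k+|\eta_1|_H+|\eta_2|_H .
$$

**Theorem.** *Let $\gamma>1$ and $\alpha_1\in\mathbb R$. For admissible data with $\varepsilon$ sufficiently small, (1)–(3) has a global strong solution. For every $0<\beta<\min\{1,3\gamma-3\}$ and all $t\ge0$,*
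$$
\|(\eta,D\eta,\zeta)\|_k+\alpha^{3\gamma}\|B\|_k+\alpha^\beta\big(\|(\eta_\tau,D\eta_\tau,\zeta_\tau)\|_k+|\eta_{\tau\tau}|_H\big)\lesssim e_k,\tag{a}
$$
$$
\int_0^\infty\Big(\alpha^{6\gamma-4}\Big\|D\frac{\eta_{\tau\tau}}{1+\eta}\Big\|_2^2+\alpha^{2\beta}\|\eta_{\tau\tau}\|_V^2\Big)d\tau\lesssim e_2^2,\tag{b}
$$
$$
\|q\|_\infty\lesssim e_\infty+\|q_0\|_\infty,\qquad 0\le s_t\lesssim\varepsilon^2\alpha^{-3\gamma},\tag{c}
$$
$$
\|(\eta,D\eta,\zeta)\|_{H^1}+\alpha^\beta\|(\eta_\tau,D\eta_\tau)\|_{H^1}\lesssim e_\infty+\|(\eta_0,D\eta_0,\zeta_0)\|_{H^1}.\tag{d}
$$
*In particular, the entropy stays within $O(\varepsilon)$ of the entropy of the self-similar solution.*

Constants depend only on $\mu$, the self-similar solution and $\beta$. The $H^1$ norms of the data need not be small. Section 6 deduces the full statement of [1].

**What is new.** The main contribution is the proof. Shear viscosity does not act on dilations, so we split off the dilation, which obeys an ordinary differential equation. On the remaining modes a single multiplier makes the viscous operator coercive. The shear then decays like the pressure, as $\alpha^{-3\gamma}$, and the entropy production (2) is integrable for every $\gamma>1$. No cutoff, bootstrap or separate local existence theory for (1)–(3) is needed.

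The argument also removes the restrictions on $\gamma$, on $\alpha_1$ and on the vanishing rate of $\bar\rho$. It improves the bound $B=O(\alpha^{-2})$ stated in [1], and it bounds $\zeta$ in $H^1$ uniformly in time.

**Borrowed ideas and tools.** Integrating the momentum equation from the boundary, and comparing $B$ with $\bar p^{1/2}$ there, are ideas from [1]. Recovering second derivatives from the Jacobian follows [2, 1]. The exponential weight in the contraction is Bielecki's [8].

Besides the theorems of Banach, Picard and Gronwall, we use Hardy's inequalities
$$
\Big\|\frac1x\int_0^xg\Big\|_2\le2\|g\|_2,\qquad \Big\|\int_x^1g\,\frac{dy}y\Big\|_2\le2\|g\|_2,
$$
and the following textbook result ([9, Theorem 10.9], [10, Chapter 3]).

**Lions' theorem.** Let $\mathcal V\subset\mathcal H$ be separable Hilbert spaces with dense continuous inclusion. Let $\mathfrak a(t;\cdot,\cdot)$, $0\le t\le T$, be uniformly bounded bilinear forms on $\mathcal V$, measurable in $t$, with $\mathfrak a(t;g,g)\ge c\|g\|_{\mathcal V}^2-C\|g\|_{\mathcal H}^2$ and $c>0$. Given $\psi_0\in\mathcal H$ and $\mathcal F\in L^2(0,T;\mathcal V')$, the problem
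$$
(\psi_t,g)+\mathfrak a(t;\psi,g)=\mathcal F(g)\quad(g\in\mathcal V),\qquad\psi(0)=\psi_0,
$$
has a unique solution $\psi\in L^2(\mathcal V)\cap C(\mathcal H)$ with $\psi_t\in L^2(\mathcal V')$. It satisfies $\frac d{dt}(\psi,\psi)=2(\psi_t,\psi)$.

## 2. Separating the dilation

The quantity $(\alpha')^2+\frac{2\delta}{3\gamma-3}\alpha^{3-3\gamma}$ is constant, so $\alpha$ is bounded away from zero and $\alpha'$ is bounded. Also, $\alpha'$ increases and eventually becomes positive, since otherwise $\alpha''\ge\delta\alpha_0^{2-3\gamma}$ for all time. Hence
$$
\alpha\simeq1+t,\qquad|\alpha'|\lesssim1,\qquad \kappa:=\alpha^{2-3\gamma}\in L^1\cap L^\infty(0,\infty).
$$

Unmarked integrals are over $0<x<1$. Define
$$
\langle g\rangle=\frac{\int x^4\bar\rho g}{\int x^4\bar\rho},\qquad Ig=\int_x^1y\bar\rho g\,dy,\qquad Lg=Dg+3g-3g(1).
$$
Note that $\|Ig\|_{H^1}\lesssim|g|_H\lesssim\|g\|_2$. Integrating (1) from $x$ to $1$ gives
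$$
\nu\alpha^{3\gamma}\big(B+3v-3v(1)\big)+IA=\pi.\tag{4}
$$
We solve (2) and (4), and recover (1) and (3) in Section 5.

Write
$$r=\ell(t)\,x\,e^{f},\qquad\langle f\rangle=0,\qquad\sigma=\ell/\alpha-1.$$
Define new unknowns $a(t)$, $z(x,t)$, $\psi(x,t)$ by
$$
\ell''=\kappa(\delta+a),\qquad f_t=\alpha^{-3\gamma}z,\qquad z_t=hz+\alpha\psi,\qquad\text{where } h=(3\gamma-2)\frac{\alpha'}\alpha .\tag{5}
$$
Then $\langle z\rangle=\langle\psi\rangle=0$ and $\alpha^{3\gamma}(v-v(1))=z-z(1)$. Moreover,
$$
\begin{gathered}
1+\eta=(1+\sigma)e^f,\qquad j=(1+\eta)^3(1+Df),\\
b:=\alpha^{3\gamma}B=\frac{Dz}{1+Df},\qquad \pi=(\bar p+S)j^{-\gamma}-\bar p .
\end{gathered}\tag{6}
$$
We have $r_{tt}/r=\ell''/\ell+2(\ell'/\ell)f_t+f_{tt}+f_t^2$, and (5) gives $f_{tt}+2(\alpha'/\alpha)f_t=\alpha^{1-3\gamma}\psi$. Therefore
$$
\alpha^{3\gamma-1}\frac{r_{tt}}r=\psi+Q,\qquad Q=\frac{\delta+a}{1+\sigma}+\frac2{\alpha^2}\Big(\frac{\ell'}{1+\sigma}-\alpha'\Big)z+\alpha^{-1-3\gamma}z^2 .\tag{7}
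$$
Substituting $A=(\psi+Q)/(1+\eta)-\delta$ and $b=Dz-b\,Df$ turns (4) and (2) into
$$
\nu Lz+I(a+\psi)=G:=\pi+\nu b\,Df+I\Big(\delta+a-\frac Q{1+\eta}\Big)+I\Big(\frac{\eta\,\psi}{1+\eta}\Big),\tag{8}
$$
$$
S_t=(\gamma-1)\nu\alpha^{-3\gamma}j^\gamma b^2.\tag{9}
$$
The left side of (8) is linear in $U=(a,z,\psi)$. Every term of $G$ is either quadratic in $U$ or vanishes with
$$Y=(\sigma,\ \ell'-\alpha',\ f,\ Df,\ S).$$
The vector $Y$ is obtained from $U$ by time integration against integrable weights. This is why a contraction works globally in time.

## 3. The linear problem

Let $V_0\subset H_0$ be the subspaces of $V$ and $H$ on which $\langle g\rangle=0$. The inclusion is dense: approximate by smooth functions and subtract their means.

The ball average $Mg(x)=3\int_0^1y^2g(xy)\,dy$ is bounded on $L^2$ and on $C[0,1]$, and $\|(Mg)_x\|_2\lesssim\|g_x\|_2$, by Minkowski's inequality.

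For $g\in V$, the function $xg$ lies in $H^1$ and vanishes at $0$. Thus $xg^2\to0$ at $0$, and the integrations by parts below have no boundary term there. From $x^2Lg=(x^3(g-g(1)))_x$ we get
$$
\int x^2Lg=0,\qquad g-g(1)=\tfrac13MLg,\qquad Dg=Lg-MLg .
$$
For $g\in V_0$, taking means gives $g(1)=-\frac13\langle MLg\rangle$. Since $|MLg|\le 3x^{-3}\|xLg\|_2$, it follows that
$$
g(1)^2\le K\|xLg\|_2^2,\qquad\|(g,Dg)\|_k\lesssim\|Lg\|_k\qquad(g\in V_0)\tag{10}
$$
for some constant $K>0$. Our multiplier is
$$Wg=\big((x+Kx^3)g\big)_x .$$
We give $H$ the equivalent inner product $(\varphi,g)=\int(x^2+Kx^4)\bar\rho\varphi g$. Integration by parts gives
$$
\int I\varphi\;Wg=(\varphi,g),\qquad\int x^2I\varphi=\frac13\int x^4\bar\rho\varphi\qquad(\varphi\in H,\ g\in V).\tag{11}
$$

**Lemma 1.**

(i) *For $g\in V_0$ we have $\int Lg\,Wg\ge\|g\|_V^2$.*

(ii) *If $E\in L^2$ is orthogonal to $x^2$ and to $WV_0$, then $E=0$.*

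*Proof.* Using $2\int g\,Dg=g(1)^2-\|g\|_2^2$ and $\int x^2Lg=0$, we find
$$
\int Lg\,(xg)_x=\|g\|_V^2-g(1)^2,\qquad\int Lg\,(x^3g)_x=\|xLg\|_2^2 .
$$
Now (i) follows from (10).

By Hardy's inequality, $W$ maps $V$ onto $L^2$. Also $x^2=Wg_*$ with $g_*=x^2/(3+3Kx^2)$. Since $\langle g_*\rangle>0$, we have $V=V_0\oplus\mathbb Rg_*$, which proves (ii). ∎

For continuous functions $F(x,t)$ with a weak time derivative, put
$$
\|F\|_{k,T}=\sup_{t\le T}\|F(t)\|_k+\Big(\int_0^T\alpha^{-1}\|F_t\|_2^2\,dt\Big)^{1/2}.
$$
The functions with $\|F\|_{\infty,\infty}<\infty$ form a Banach space $\mathcal A$, and
$$
\|F\tilde F\|_{k,T}\le\|F\|_{\infty,T}\|\tilde F\|_{k,T}+\|F\|_{k,T}\|\tilde F\|_{\infty,T}.\tag{12}
$$
Let $X$ be the space of triples $U=(a(t),z,\psi)$ such that
$$
a,\ z,\ Dz,\ I\psi\in\mathcal A,\qquad\psi\in C_b([0,\infty);H_0),\qquad\langle z\rangle=0,\qquad z_t=hz+\alpha\psi .
$$
Set
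$$
\|U\|_{k,T}=\|(a,z,Dz,I\psi)\|_{k,T}+\sup_{t\le T}|\psi|_H .
$$
Then $X$ is complete under $\|\cdot\|_{\infty,\infty}$. Existence requires only $k=\infty$. We carry $k=2$ along to bound the energy by $L^2$ norms of the data, as in [1].

**Lemma 2.** *Let $G\in\mathcal A$ and $U_0=(a_0,z_0,\psi_0)\in\mathbb R\times V_0\times H_0$ satisfy $\nu Lz_0+I(a_0+\psi_0)=G(0)$. There is $U\in X$, depending linearly on $(G,U_0)$, with*
$$\nu Lz+I(a+\psi)=G,\qquad U(0)=U_0.$$
*Uniformly in $T$,*
$$
\|U\|_{k,T}^2+\int_0^T\alpha\|\psi\|_V^2\,dt\lesssim|\psi_0|_H^2+\|G\|_{k,T}^2 .
$$

*Proof.* Put $a=\int x^2G\big/\int x^2I1$ and $F=G-aI1$. Then $\int x^2F=0$ and $\|(a,F)\|_{k,T}\lesssim\|G\|_{k,T}$. Integrating the hypothesis against $x^2$ shows that $a(0)=a_0$.

It remains to solve $\nu Lz+I\psi=F$. We first solve the equation obtained by applying $\partial_t-h$ and testing with $Wg$. By Lemma 1(i) and Lions' theorem in $V_0\subset H_0$, there is $\psi$ with $\psi(0)=\psi_0$ and
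$$
(\psi_t,g)-h(\psi,g)+\nu\alpha\int L\psi\,Wg=\int(F_t-hF)\,Wg\qquad(g\in V_0).\tag{13}
$$
Define $z$ by $z_t=hz+\alpha\psi$ and $z(0)=z_0$, and let $E=\nu Lz+I\psi-F$. By (11) and (13), $(\partial_t-h)\int E\,Wg=0$ for $g\in V_0$. Also $E(0)=0$ and $\int x^2E=0$. Lemma 1(ii) gives $E=0$.

Now take $g=\psi$ in (13). Since $|h|\lesssim\alpha^{-1}$ and $|\psi|_H+\|W\psi\|_2\lesssim\|\psi\|_V$, Young's inequality gives
$$
\frac d{dt}(\psi,\psi)+\nu\alpha\|\psi\|_V^2\lesssim\alpha^{-3}\big(|\psi|_H^2+\|F\|_2^2\big)+\alpha^{-1}\|F_t\|_2^2 .
$$
As $\alpha^{-3}$ is integrable, Gronwall's inequality yields
$$
\sup_{t\le T}|\psi|_H^2+\int_0^T\alpha\|\psi\|_V^2\,dt\lesssim|\psi_0|_H^2+\|F\|_{2,T}^2 .
$$

The function $\nu Lz=F-I\psi$ is continuous. The formulas preceding (10) show that $z$ and $Dz$ are continuous, and (10) gives $\|(z,Dz)\|_k\lesssim\|F\|_k+|\psi|_H$. Their time derivatives satisfy
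$$\alpha^{-1}\|z_t\|_V^2\lesssim\alpha^{-3}\|z\|_V^2+\alpha\|\psi\|_V^2.$$
This bounds $\|(z,Dz)\|_{k,T}$. Finally, $I\psi=F-\nu Lz$ bounds $\|I\psi\|_{k,T}$. ∎

## 4. The contraction

**Initial values.** The identity $\log(1+\eta)=\log(1+\sigma)+f$ splits $\log(1+\eta)$ into its mean and its mean-zero part. This identity and its first two time derivatives, together with (5), determine $U_0$ and $Y(0)$ from the data. They satisfy
$$
|a_0|+|\psi_0|_H+\|Y(0)\|_k\lesssim e_k\lesssim\varepsilon,\qquad\|(z_0,Dz_0)\|_\infty\lesssim\varepsilon .
$$
By admissibility, (4) holds at $t=0$, and hence so does (8). Call its right side $G_0$. This is a continuous function with $\|G_0\|_\infty\lesssim\varepsilon$.

**The map.** Let $\theta$ be small and $\varepsilon\le\theta$. Take $U\in X$ with $U(0)=U_0$ and $\|U\|_{\infty,\infty}\le\theta$. Starting from the given initial values, integrate (5) to obtain $\ell$ and $f$. Then define $\eta,j,b$ by (6), and integrate (9) to obtain $S$. Form $G$ as in (8), and let $\Gamma U$ be the solution given by Lemma 2. The compatibility condition holds because $G(0)=G_0$, and the estimates below show that $G\in\mathcal A$.

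We write $\Delta$ for the difference of the quantities attached to two such triples $U$. Constants are independent of $\theta$ and $T$.

**Estimate of $Y$.** If $\|F_t(t)\|_k\lesssim\kappa(t)m(t)$, then Cauchy–Schwarz and $\kappa\in L^1\cap L^\infty$ give
$$
\|F\|_{k,T}^2\lesssim\|F(0)\|_k^2+\int_0^T\kappa m^2\,dt .
$$
By (5), this applies to $\ell'-\alpha'$, $f$ and $Df$ with $m(t)=\|U\|_{k,t}$. Since $(\alpha\sigma)'=\ell'-\alpha'$ and $\alpha\simeq1+t$, we have
$$
|\sigma(t)|+\alpha|\sigma'(t)|\lesssim|\sigma(0)|+\sup_{[0,t]}|\ell'-\alpha'|,
$$
which bounds $\|\sigma\|_{k,T}$. These four components of $Y$ are thus $O(\theta)$. So $j$ and $b$ are well defined, and $\|S_t\|_k\lesssim\kappa\|U\|_{k,t}$.

For differences, the first four components solve the same linear equations with zero initial values. Then (9) gives $\|\Delta S_t\|_\infty\lesssim\kappa\|\Delta U\|_{\infty,t}$. Altogether,
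$$
\|Y\|_{k,T}^2\lesssim e_k^2+\int_0^T\kappa\|U\|_{k,t}^2\,dt,\qquad\|\Delta Y\|_{\infty,T}^2\lesssim\int_0^T\kappa\|\Delta U\|_{\infty,t}^2\,dt.\tag{14}
$$
In particular, $\|Y\|_{\infty,\infty}\lesssim\theta$.

**Estimate of $G$.** We claim that
$$
\|G\|_{k,T}\lesssim\|Y\|_{k,T}+\theta\|U\|_{k,T},\qquad\|\Delta G\|_{\infty,T}\lesssim\|\Delta Y\|_{\infty,T}+\theta\|\Delta U\|_{\infty,T}.\tag{15}
$$
Let $Z=(a,z,Dz)$ and $c=(\bar p,\alpha^{-1},\alpha^{-3\gamma},\alpha')$. The vector $c$ is bounded, and $|c_t|\lesssim\alpha^{-1}$. By (6) and (7), each of
$$
\pi+\nu b\,Df,\qquad\delta+a-\frac Q{1+\eta},\qquad g:=\frac\eta{1+\eta},\qquad Dg=\frac{Df}{1+\eta}
$$
is a smooth function $\Phi(c,Y,Z)$ with $\Phi(c,0,0)=0$ and $\Phi_Z(c,0,0)=0$ for all $c$.

Every such $\Phi$ obeys the bounds (15). The first follows from
$$
|\Phi|\lesssim|Y|+\theta|Z|,\qquad|\partial_t\Phi|\lesssim|Y_t|+\theta|Z_t|+\alpha^{-1}(|Y|+\theta|Z|).
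$$
For the second, the chain rule gives $\|\Phi_Y\|_{\infty,T}\lesssim1$ and $\|\Phi_Z\|_{\infty,T}\lesssim\theta$ along the segment joining the two arguments. Integrate along that segment and use (12).

Since $I$ is bounded for $\|\cdot\|_{k,T}$, only the term $I(g\psi)$ remains. Its supremum is $O(\|g\|_\infty|\psi|_H)$. For its time derivative, write
$$
I(g\psi)=g\,I\psi+\int_x^1Dg\;I\psi\,\frac{dy}y .
$$
Hardy's inequality and (12) then give
$$
\|I(g\psi)\|_{k,T}\lesssim\|(g,Dg)\|_{\infty,T}\|U\|_{k,T}+\|(g,Dg)\|_{k,T}\|U\|_{\infty,T}.
$$
This estimate is bilinear in $(g,U)$, so it also controls differences. The claim (15) follows.

**The fixed point.** Lemma 2, (14) and (15) give a constant $C$ such that
$$
\begin{aligned}
\|\Gamma U\|_{k,T}^2&\le C\Big(e_k^2+\theta^2\|U\|_{k,T}^2+\int_0^T\kappa\|U\|_{k,t}^2\,dt\Big),\\
\|\Delta\Gamma U\|_{\infty,T}^2&\le C\Big(\theta^2\|\Delta U\|_{\infty,T}^2+\int_0^T\kappa\|\Delta U\|_{\infty,t}^2\,dt\Big).
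\end{aligned}
$$
Fix $\theta$ with $C\theta^2\le1/4$. Put
$$\Lambda(T)=\exp\Big(4C\int_0^T\kappa\,dt\Big),\qquad [U]_k^2=\sup_T\frac{\|U\|_{k,T}^2}{\Lambda(T)}.$$
Since $\Lambda(\infty)<\infty$, the norm $[\cdot]_k$ is equivalent to $\|\cdot\|_{k,\infty}$. Since $C\int_0^T\kappa\Lambda\,dt\le\Lambda(T)/4$,
$$
[\Gamma U]_k^2\le Ce_k^2+\tfrac12[U]_k^2,\qquad[\Delta\Gamma U]_\infty^2\le\tfrac12[\Delta U]_\infty^2 .
$$
For small $\varepsilon$, the map $\Gamma$ is therefore a contraction of the closed set
$$\{U\in X:\ U(0)=U_0,\ [U]_\infty^2\le\theta^2/\Lambda(\infty)\}$$
into itself. This set is nonempty, because the solution of Lemma 2 with $G\equiv G_0$ has norm $O(\varepsilon)$.

The fixed point solves (8) and (9) for all $t\ge0$. Hence it solves (2) and (4) with the prescribed data. It satisfies $[U]_k^2\le2Ce_k^2$. By (14), (15) and Lemma 2,
$$
\|U\|_{k,\infty}+\|Y\|_{k,\infty}\lesssim e_k,\qquad\int_0^\infty\alpha\|\psi\|_V^2\,dt\lesssim e_2^2.\tag{16}
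$$

## 5. Proof of the estimates

### Decay: (a) and (b)

The bounds for $\eta$, $D\eta=(1+\eta)Df$, $\zeta=S-\bar p(j^\gamma-1)$ and $B$ follow from (6) and (16). Next,
$$
(\alpha^2\sigma')'=\alpha\ell''-\alpha''\ell=\alpha^{3-3\gamma}(a-\delta\sigma)=O(e_2\alpha^{-\beta}),
$$
so $|\sigma'|\lesssim e_2\alpha^{-1-\beta}$. Also $\|(f_t,Df_t,S_t)\|_k\lesssim e_k\alpha^{-3\gamma}$. The chain rule now gives the bounds for $\eta_\tau$, $D\eta_\tau$ and $\zeta_\tau$.

By (5) and (7),
$$
\frac{\eta_{\tau\tau}+\alpha'\eta_\tau}{1+\eta}=\alpha^{3-3\gamma}(\psi+Q-\delta),\qquad D\frac{\eta_\tau}{1+\eta}=\alpha^{1-3\gamma}Dz .
$$
Here $\|Q-\delta\|_2\lesssim e_2$ and $\|DQ\|_2\lesssim\alpha^{-2}e_2$. Thus $|A|_H\lesssim e_2$ and $|\eta_{\tau\tau}|_H\lesssim\alpha^{-\beta}e_2$, which completes (a). The same identities give
$$
\Big\|D\frac{\eta_{\tau\tau}}{1+\eta}\Big\|_2\lesssim\alpha^{3-3\gamma}\big(\|\psi\|_V+\alpha^{-2}e_2\big),\qquad\|\eta_{\tau\tau}\|_V\lesssim\alpha^{3-3\gamma}\|\psi\|_V+\alpha^{-\beta'}e_2
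$$
for any $\beta<\beta'<\min\{1,3\gamma-3\}$. Now (b) follows from (16) and $d\tau=dt/\alpha$.

### Entropy: (c)

Put $d=e_\infty+\|q_0\|_\infty$ and $\Pi(x,t)=\max_{x\le y\le1}|\pi(y,t)|$. By (4), the stress $\Sigma=\nu b-\pi$ equals $-3\nu(z-z(1))-IA$. Hence
$$
\Sigma(1)=0,\qquad\Sigma_x+\frac{3(1+Df)}x(\Sigma+\pi)=x\bar\rho A .
$$
The coefficient is bounded on $[1/2,1]$. On that interval, integration from $x=1$ and Cauchy–Schwarz give
$$
|\Sigma(x)|\lesssim\int_x^1\big(y\bar\rho|A|+|\pi|\big)dy\lesssim\bar p(x)^{1/2}|A|_H+\Pi(x).
$$
On $[0,1/2]$ we have $\bar p\ge\bar p(1/2)>0$ and $|b|\lesssim e_\infty$. Therefore
$$
|b|\lesssim d\,\bar p^{1/2}+\Pi\qquad\text{on }[0,1].\tag{17}
$$

We also have $|\pi|\lesssim|S|+d\bar p$, $|S(x,0)|\lesssim d\bar p$ and $\Pi\lesssim1$. Both $\bar p$ and $\Pi$ are nonincreasing in $x$. So (9) and (17) imply
$$
\Pi(x,t)\lesssim d\,\bar p(x)+\int_0^t\alpha^{-3\gamma}\Pi(x,t')\,dt' .
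$$
Gronwall's inequality gives $\Pi\lesssim d\bar p$. Thus $|q|\lesssim d$ and $|b|\lesssim d\bar p^{1/2}$. In particular, (3) holds.

Finally,
$$s=c_v\log(\bar p/\bar\rho^\gamma)+c_v\log\big((1+q)j^\gamma\big),\qquad s_t=\frac{c_vS_t}{\bar p+S}.$$
Since $\bar p+S\simeq\bar p$, this proves (c) and the last assertion of the theorem.

### Regularity: (d)

We have $Mj=(1+\eta)^3$, so $3v=M(j_t)/Mj$. Hence (4) and (9) can be written as
$$
j_t=j\big(3v(1,t)+\alpha^{-3\gamma}w\big),\qquad S_t=(\gamma-1)\nu\alpha^{-3\gamma}j^\gamma\Big(w-\frac{M(jw)}{Mj}\Big)^2,\tag{18}
$$
where $\nu w=(\bar p+S)j^{-\gamma}-\bar p-IA$.

Regard $v(1,\cdot)$ and $IA$ as given. They are continuous in time with values in $\mathbb R$ and $H^1$ respectively, and
$$|v(1,t)|\lesssim\alpha^{-1-\beta},\qquad\|IA\|_{H^1}\lesssim e_2.$$
Then (18) is an ordinary differential equation for $(j,S)$. On $\{j>0\}$ its right side is locally Lipschitz in each of the algebras $C[0,1]$ and $H^1$. By Picard's theorem it has a local $H^1$ solution. By uniqueness in $C[0,1]$, this is the solution already constructed.

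Differentiate (18) in $x$ and use the known uniform bounds:
$$
\|(j_{xt},S_{xt})\|_2\lesssim\alpha^{-1-\beta}\big(\|(j_x,S_x)\|_2+e_\infty\big).
$$
The coefficient is integrable. Hence $\|(j_x,S_x)\|_2\lesssim\|(j_x,S_x)(0)\|_2+e_\infty$, and the $H^1$ solution persists for all time. The formulas
$$
1+\eta=(Mj)^{1/3},\qquad1+\eta+D\eta=j\,(Mj)^{-2/3},\qquad\zeta=S-\bar p(j^\gamma-1)
$$
now give (d).

Every term of (4) lies in $H^1$, so differentiating it gives (1) in $L^2$ at every time. The solution is therefore strong, and the theorem is proved. ∎

## 6. Deduction of the theorem of Liu and Yuan

We compare with the detailed statement, Theorem 2 of [1], in its notation. Their shear is $\mathfrak B=\alpha B$. Their exponents satisfy $2\sigma_1<r_1<\min\{6\gamma-6,2\}$. Choose $\beta$ with $r_1/2<\beta<\min\{1,3\gamma-3\}$.

**Data.** Their small initial energy $\mathcal E_{in}$ controls $|\eta_2|_H^2+\|\zeta_0\|_2^2+\|x^2\bar\rho^{1/2}\eta_1\|_2^2$. Together with their $L^\infty$ assumption, this makes $\varepsilon$ small. By Cauchy–Schwarz and (a) at $t=0$,
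$$|\eta_1|_H^2\lesssim\|x^2\bar\rho^{1/2}\eta_1\|_2\|\eta_1\|_2\lesssim\mathcal E_{in}^{1/2}e_2.$$
Consequently
$$
e_2^2\lesssim\mathcal E_{in}+\|(\eta_0,D\eta_0)\|_2^2,\qquad e_\infty^2\lesssim\mathcal E_{in}+\|(\eta_0,D\eta_0,\zeta_0)\|_\infty^2.\tag{19}
$$

**Energy.** Up to bounded factors, which include $\alpha_\tau/\alpha=\alpha'$, each term of their functional $\mathcal E_0+\mathcal E_1+\mathcal D_0+\mathcal D_1$ is dominated by one of the following:

- the supremum of $\|\eta\|_2^2$;
- the supremum or $\tau$-integral of $\alpha^{r_1}(\|\eta_\tau\|_V^2+|\eta_{\tau\tau}|_H^2)$, of $\alpha^{r_1+4}\|B\|_2^2$, or of $\alpha^{-l}\|(\zeta,\zeta_\tau)\|_2^2$ with $l>0$;
- the $\tau$-integral of $\alpha^{r_1+2}\|D(\eta_{\tau\tau}/(1+\eta))\|_2^2+\alpha^{r_1}\|\eta_{\tau\tau}\|_V^2$.

Negative powers of $\alpha$ are integrable in $\tau$, so (a) bounds the first two groups by $Ce_2^2$. Estimate (b) bounds the third. With (19), this is their energy inequality.

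**Pointwise bounds.** By (a),
$$
\|(\eta,\,D\eta,\,\alpha^{\sigma_1}\eta_\tau,\,\alpha^{\sigma_1}D\eta_\tau,\,\alpha\mathfrak B)\|_\infty\lesssim e_\infty .
$$
This is at most their constant $\omega$ once the data are small relative to $\omega$. That is also the sense in which the bound is proved in [1, Proposition 4].

**Regularity.** Their regularity class and derivative estimates follow from (a), (b), (d), (19) and $\|\zeta_0\|_\infty\le\|\zeta_{0,x}\|_2$. One misprint must be corrected. The last term $\|x\eta_{0,x}\|_2^2$ on the right of those derivative estimates should be $\|x\eta_{0,xx}\|_2^2$, as setting $\tau=0$ in the bound for $x\eta_{xx}$ shows.

**Cases 2 and 3.** By (c) and (19),
$$
\sup_{t\ge0}\|\zeta/\bar p\|_\infty\lesssim\|(q_0,\eta_0,D\eta_0)\|_\infty+\mathcal E_{in}^{1/2}.
$$
This gives the conclusions of both cases, for every $\gamma>1$.

## References

[1] X. Liu and Y. Yuan, *The self-similar solutions to full compressible Navier–Stokes equations without heat conductivity*, Math. Models Methods Appl. Sci. 29 (2019). Statements and numbering are quoted from arXiv:1811.01810.

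[2] T. Luo, Z. Xin and H. Zeng, *On nonlinear asymptotic stability of the Lane–Emden solutions for the viscous gaseous star problem*, Adv. Math. 291 (2016), 90–182.

[3] M. Hadžić and J. Jang, *Expanding large global solutions of the equations of compressible fluid mechanics*, Invent. Math. 214 (2018), 1205–1266.

[4] S. Shkoller and T. C. Sideris, *Global existence of near-affine solutions to the compressible Euler equations*, Arch. Ration. Mech. Anal. 234 (2019), 115–180.

[5] X. Liu, *On the expanding configurations of viscous radiation gaseous stars: isentropic and thermodynamic models*, arXiv:1710.06527.

[6] S. Hu, Z. Xin and Y. Yuan, *Expanding solutions to the compressible Navier–Stokes equations with degenerate viscosities in spherical symmetry: global existence and inviscid limit*, arXiv:2608.25394.

[7] H. Cao, *Nonlinear stability of linearly expanding Goldreich–Weber solutions for the Navier–Stokes–Poisson system with degenerate viscosity under radial perturbations*, arXiv:2607.28960.

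[8] A. Bielecki, *Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires*, Bull. Acad. Polon. Sci. Cl. III 4 (1956), 261–264.

[9] H. Brezis, *Functional Analysis, Sobolev Spaces and Partial Differential Equations*, Springer, 2011.

[10] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.
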